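# Ordinal Causal Discovery with Unmeasured Confounders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identifiability theory for causal discovery from ordinal data has relied on the absence of unmeasured confounders. We remove this assumption for the probit model. Any number of Gaussian confounders may act on any of the variables, including pairs that are also linked by a direct effect. If every variable has at least four levels, then for every acyclic graph and almost all parameter values, the observational distribution determines the directed edges, the confounded pairs, and all interventional distributions. No instrument, covariate, or knowledge of the causal order is needed. We also treat categorical hidden variables. In a network, they almost never produce an exact fit with wrong causal effects. For a pair with a categorical confounder, both the direction and the effect are identifiable when the effect variable has enough levels. Finally, the Bayesian information criterion consistently recovers the graph with its confounding structure.

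## 1 Introduction

Causal discovery aims to learn from passive observation how a system would respond to intervention (Spirtes et al., 2000; Pearl, 2009). In psychology, medicine, and biology, the observations are often ordinal, such as five-point ratings or disease stages. Ni and Mallick (2022) showed that the order of the categories carries causal information. If an effect follows an ordinal regression on its cause, the cause generally does not follow an ordinal regression on the effect. Their ordinal causal discovery (OCD) method uses this asymmetry to separate Markov equivalent graphs.

The theory of OCD assumes that no common cause is unmeasured. This is hard to defend in its main applications: questionnaire items, for instance, are written precisely so that they share unobserved traits. Ni and Mallick examined confounding by simulation, and left open the identifiability theory for both multivariate and confounded data. The basic obstacle is the *bow*, in which $X$ causes $Y$ and the two also share a hidden cause. The effect along a bow is not identifiable nonparametrically, nor in linear Gaussian models, nor, in general, in linear non-Gaussian models.

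We prove that ordinal probit models are identifiable with any number of variables and any pattern of Gaussian confounding, even when every pair of variables forms a bow. The contributions are as follows.

1. If all variables have at least four levels, almost every model is the only one with its observational distribution (Theorem 1). This identifies the graph and all causal effects.
2. If some ordinal variables of the network are hidden as well, then almost always either no model fits or the unique fit is causally correct (Theorem 2).
3. For two variables with a categorical confounder, the direction and the effect are identifiable once the number of levels exceeds a linear function of the number of hidden states (Theorem 3).
4. The Bayesian information criterion (BIC) is consistent over all acyclic mixed graphs, without compactness assumptions (Theorem 4).

### 1.1 Related Work

**Non-Categorical Data.** Conditional independence methods that allow confounding return an equivalence class (Spirtes et al., 2000). In linear non-Gaussian models, bow-free graphs can be recovered (Wang and Drton, 2023). The causal order can be recovered more generally, but the effects need not be unique (Hoyer et al., 2008; Salehkaleybar et al., 2020). Zou et al. (2026) handle hidden confounding through heteroscedasticity induced by auxiliary variables.

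**Categorical Data.** The identifiable categorical models of Peters et al. (2010), Cai et al. (2018), Compton et al. (2020), and Ni (2022) are formulated without confounders. So are the multivariate ordinal networks of Ni et al. (2025) and the mixed ordinal and exponential family networks of Mishra and Mitra (2026). Chalupka et al. (2016) allow confounding, but classify pairs with an irreducible error rate. Luo et al. (2021) model ordinal data as a discretized Gaussian network. The review by Ni (2026) puts the intersection of discrete data, feedback, and hidden confounding on its research agenda.

**Probit Systems.** Recursive probit equations with correlated errors go back to Heckman (1978). Their identification has been studied with a known causal order and with variation in exogenous regressors (Mourifié and Méango, 2014; Han and Vytlacil, 2017). Dolgikh and Potanin (2026) identify sequential probit models from continuous regressors, by combining analytic continuation with identification at infinity (Chamberlain, 1986). We use both devices. Here, however, there are no regressors to vary and the order is unknown.

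## 2 Ordinal Causal Models with Confounding

We begin with two variables. Let $X$ and $Y$ be obtained by thresholding
$$Z_X=\varepsilon_1,\qquad Z_Y=\beta(X)+\varepsilon_2,$$
where $(\varepsilon_1,\varepsilon_2)$ is standard bivariate normal with correlation $\rho$. For $\rho=0$ this is the probit OCD model $X\to Y$. A nonzero $\rho$ represents Gaussian hidden causes shared by $X$ and $Y$.

In general, let $G$ be a graph on $V=\{1,\dots,p\}$ with directed and bidirected edges and no directed cycle. A pair of nodes may carry edges of both kinds. Let $pa(j)$ be the set of parents of $j$. The variables $X_j\in\{1,\dots,L_j\}$, $L_j\ge2$, are generated by
$$Z_j=m_j(X)+\varepsilon_j,\qquad X_j=\ell\iff\gamma_{j,\ell-1}<Z_j\le\gamma_{j\ell},\qquad \varepsilon\sim N(0,R).\tag{1}$$
Here:

- $m_j(x)=\sum_{k\in pa(j)}\beta_{jk}(x_k)$ with $\beta_{jk}(1)=0$;
- $-\infty=\gamma_{j0}<\gamma_{j1}<\dots<\gamma_{jL_j}=\infty$;
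- $R$ is a positive definite correlation matrix with $R_{jk}=0$ for $j\neq k$ unless $j\leftrightarrow k$.

The parameter $\theta=(\beta,\gamma,R)$ ranges over an open convex set $\Theta_G$, whose dimension we denote by $K(G)$. An intervention replaces the equations of the targeted variables by constants. The choice $R=I$ gives multivariate probit OCD. The choice $\beta=0$ gives a discretized Gaussian vector, as in Luo et al. (2021).

We compare the truth with a larger class of explanations. A *recursive probit model* is any system (1) in which the variables are ordered in some way, $m_j$ is an arbitrary function of the variables preceding $j$ with $m_j(1,\dots,1)=0$, and $R$ is an arbitrary positive definite correlation matrix. Two such models are *equal* if they have the same functions $m_j$, the same thresholds, and the same $R$.

## 3 Identifiability

**Definition 1 (Distribution Equivalence).** *Two causal models are distribution equivalent if they give the observed variables the same joint distribution.*

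Some assumption on the errors is needed, because with an arbitrary error distribution every table arises with $\beta=0$. Some assumption on the number of levels is needed too.

**Example 1 (Binary Effect).** Let $Y$ be binary. Take any positive table for $(X,Y)$ and any $\rho\in(-1,1)$, and choose the thresholds of $X$ to match its marginal. For each $s$, the probability $P(\varepsilon_2\le c\mid X=s)$ increases continuously from 0 to 1. Hence the threshold of $Y$ and the function $\beta$ can be chosen to match $P(Y\mid X)$. The model $X\to Y$ therefore fits every table with every $\rho$, including tables generated by $Y\to X$. (With $\rho=0$, this also shows that a binary cause must be excluded from Theorem 1 in the January 2022 version of Ni and Mallick's paper.)

Four levels remove all of this ambiguity.

**Theorem 1 (Identifiability under Confounding).** *Let $G$ be any acyclic mixed graph and let $L_j\ge4$ for all $j$. For Lebesgue almost all $\theta\in\Theta_G$, every recursive probit model that is distribution equivalent to $\theta$ is equal to $\theta$.*

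For almost all $\theta$, every edge of $G$ has a nonzero parameter. The observational distribution then determines the directed and bidirected edges of $G$. It also determines the structural equations and the error distribution, and with them all interventional and counterfactual distributions. The proof is given in the Supplementary Materials. It applies unchanged if the true $m_j$ contain interactions among the parents in addition to the main effects.

**Example 2 (Ordinal Bow).** Return to the bivariate model with four levels per variable. A trial value of $\rho$ determines the distribution of $\varepsilon_2$ in each row $X=s$. The observed probabilities $P(Y\le\ell\mid X=s)$ then determine the numbers $\gamma_\ell-\beta(s)$ as quantiles of that distribution. A causal effect shifts these quantiles, but their spacings must agree across rows. Theorem 1 says that, almost always, only the true $\rho$ achieves this. It also says that no $\rho$ achieves it with rows and columns exchanged, unless the true model has no directed edge.

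Without confounding, one can solve for the parameters of a competing model and obtain an analytic equation in $\theta$, as Ni and Mallick do. Here the competitor's correlations cannot be eliminated in this way. The non-identifiable parameters form a projection of an analytic set, and such a projection may have interior points without being the whole space. Our main step is to show that the competitor's correlations cannot move with the true thresholds. Only then does analytic continuation become available.

## 4 Extension to Categorical Hidden Variables

Hidden causes need not be Gaussian. We first allow some of the ordinal nodes of (1) to be unobserved.

For $j\in A\subseteq V$, let $C_A(j)$ consist of $j$ and all nodes outside $A$ with a directed path to $j$ that meets $A$ only at $j$. Call $j$ *masked* in $A$ if $C_A(j)\ne\{j\}$.

**Definition 2 (Regular Set).** *The set $A$ is regular if for every masked $j\in A$, (i) no node of $C_A(j)$ has a parent in $A$, and (ii) for each $i\in A\setminus\{j\}$, the sets $C_A(i)$ and $C_A(j)$ are disjoint and are not joined by a bidirected edge.*

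If $A$ is regular, the hidden ancestors of a masked node $j$ merely supply it with private noise. Let $T_j$ be the increasing function for which $T_j(Z_j)$ is standard normal. Replace each masked $j$ by a parentless node with error $T_j(Z_j)$ and thresholds $T_j(\gamma_{j\ell})$, and keep the equations of the other nodes of $A$. This gives a recursive probit model $\theta^A$ on $A$, with correlation matrix $R_{AA}$, which we call the *reduced model*. It reproduces the distribution of $X_A$ under every intervention on $A$.

**Theorem 2 (Hidden Ordinal Nodes).** *Let $W\subseteq V$ be the set of observed nodes, with $L_j\ge4$ for $j\in W$. For almost all $\theta\in\Theta_G$, the following holds. If $W$ is regular, then $\theta^W$ is the only recursive probit model on $W$ with the correct distribution of $X_W$. If $W$ is not regular, there is no such model.*

Thus, at the population level, hidden ordinal confounders and mediators reveal themselves as lack of fit. Theorem 1 is the case $W=V$.

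For two variables we can also identify the effect in the presence of a categorical confounder. Let $H$ be a hidden variable with finitely many states, all of positive probability. Let $X\in\{1,\dots,S\}$ and $Y\in\{1,\dots,L\}$ be obtained by thresholding
$$Z_X=\lambda_H+\varepsilon_1,\qquad Z_Y=\beta(X)+\mu_H+\varepsilon_2,\qquad\beta(1)=0,\tag{2}$$
where $\varepsilon_1,\varepsilon_2$ are standard normal and $H,\varepsilon_1,\varepsilon_2$ are independent. Call this a model $X\to Y$, and define models $Y\to X$ by exchanging the roles.

**Theorem 3 (Categorical Confounder).** *Let $M\ge1$, $S\ge3$, and $L\ge6M-1$. Let the data follow (2), and fix all parameters except the thresholds $\gamma=(\gamma_1,\dots,\gamma_{L-1})$ of $Y$. For almost all $\gamma$:*

*(i) if $\beta$ is not constant, no model $Y\to X$ with at most $M$ hidden states is distribution equivalent to the truth;*

*(ii) every distribution equivalent model $X\to Y$ with at most $M$ hidden states has the true $\beta$ and the true $P(Y\mid do(X))$.*

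## 5 Causal Graph Structure Learning

**Score.** Given $n$ independent observations with log-likelihood $\ell_n$, we score an acyclic mixed graph $G'$ by
$$\mathrm{BIC}(G')=-2\sup_{\theta'\in\Theta_{G'}}\ell_n(\theta')+K(G')\log n .$$

**Consistency.** The parameter spaces are not compact, so a wrong graph might approximate the truth as its correlation matrix degenerates. For almost all $\theta$, this cannot affect the choice of graph.

**Theorem 4 (Consistency of BIC).** *Let $L_j\ge4$ for all $j$. For almost all $\theta\in\Theta_G$, the probability that $G$ is the unique minimizer of BIC over all acyclic mixed graphs on $V$ tends to one. Moreover, any estimator in $\Theta_G$ whose log-likelihood is within $o(n)$ of the supremum converges in probability to $\theta$.*

## 6 Conclusion

Ordinal information identifies a probit causal model even under unrestricted Gaussian confounding. Several questions remain.

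First, Theorem 1 holds with four levels and fails with two. We have not settled the case of three levels.

Second, the identification rests on the form of the error distribution. The proofs do not cover the logit link, and they give no rates. The sample sizes needed in practice may be large.

Third, Theorem 3 is bivariate and its bound on $L$ is probably not sharp. It does not cover the five-level variables with a five-state confounder that Ni and Mallick simulated.

Fourth, Theorem 4 concerns the global minimizer of BIC and gives no guarantee for greedy search.

## Supplementary Materials

"Analytic" means real analytic. A *box* is a product of intervals of positive length, possibly unbounded. Gaussian box probabilities are analytic in the finite endpoints and in the positive definite covariance matrix. By the implicit function theorem, the quantiles used below are therefore analytic in their levels and parameters. An analytic function on a connected open set that vanishes on a nonempty open subset vanishes identically. Tildes denote the parameters of a competing model.

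### A. Proof of Theorems 1 and 2

#### A.1. Two Lemmas

**Lemma 1.** *Let $\mathcal Z$ be the common zero set of finitely many analytic functions on an open subset of $\mathbb R^a\times\mathbb R^b$. If the projection of $\mathcal Z$ to $\mathbb R^a$ is not Lebesgue null, then $\mathcal Z$ contains the graph of an analytic map defined on a nonempty open subset of $\mathbb R^a$.*

*Proof.* An analytic set is a countable union of analytic submanifolds (Łojasiewicz's structure theorem; see Krantz and Parks, 2002). One of them has a non-null projection. By Sard's theorem, the projection is a submersion at some point of it, and hence has a local analytic section. ∎

Let $\xi\sim N(0,\Sigma)$, where $\Sigma$ is a positive definite correlation matrix, and let $N$ be an independent standard normal variable. Let $F_1\subset F_2$ be events such that $q_\ell(Q)=P(F_\ell\mid\xi\in Q)$ satisfies $0<q_1(Q)<q_2(Q)<1$ for every box $Q$. For a vector $v$, define the *spread* $E(Q,v)>0$ as the $q_2(Q)$-quantile minus the $q_1(Q)$-quantile of $v^\top\xi+N$ given $\xi\in Q$.

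**Lemma 2.** *Fix a coordinate $i$. For $\tau\le\infty$, let $Q_\tau$ be the box whose $i$th side is $(-\infty,\tau]$ and whose other sides, if any, are fixed bounded intervals. As $v$ ranges over the vectors for which $\tau\mapsto E(Q_\tau,v)$ is constant on $\mathbb R$, the entry $v_i$ takes only countably many values.*

*Proof.* Put $y_\ell(\tau)=P(F_\ell,\ \xi\in Q_\tau)$ and $y=(y_1,y_2)$. This curve does not depend on $v$, and $|y_\ell(\tau)-y_\ell(\infty)|\le e^{-\tau^2/2}$ for $\tau\ge0$. Say that a function $\Psi$, analytic near $y(\infty)$, has *rate* $\kappa\in\mathbb R$ if
$$-\tau^{-2}\log|\Psi(y(\tau))|\to\kappa\qquad(\tau\to\infty).$$

Only countably many rates occur. Indeed, let $\Psi_1,\dots,\Psi_r$ have distinct rates below $d/2$, for an integer $d\geq1$. A nontrivial linear combination of them has the smallest rate among its terms, so it does not vanish to order $d$ at $y(\infty)$. The Taylor polynomials of degree less than $d$ of $\Psi_1,\dots,\Psi_r$ are thus linearly independent, and $r\le d(d+1)/2$.

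Now suppose that $E(Q_\tau,v)=\Delta$ for all $\tau$, and that $v_i>0$. Let $c_1(\tau)$ and $c_2(\tau)=c_1(\tau)+\Delta$ be the two quantiles. Set $\Lambda(c)=P(\xi\in Q_\infty,\ v^\top\xi+N\le c)$, which is analytic with positive derivative. With $\phi_\Sigma$ the density of $\xi$,
$$\Lambda(c_\ell)=y_\ell+\eta_\ell,\qquad \eta_\ell(\tau)=\int_{Q_\infty\setminus Q_\tau}\Phi\big(c_\ell(\tau)-v^\top e\big)\,\phi_\Sigma(e)\,de .$$
Since $\eta_\ell\to0$ and $0<y_\ell(\infty)<\Lambda(\infty)$, each $c_\ell$ has a finite limit. Put $\Psi(y)=\Lambda^{-1}(y_2)-\Lambda^{-1}(y_1)-\Delta$. The mean value theorem gives
$$\Psi(y(\tau))=a_1(\tau)\eta_1(\tau)-a_2(\tau)\eta_2(\tau),$$
where $a_1,a_2$ have finite positive limits.

On the domain of integration, $e_i>\tau$ and the other coordinates are bounded. So $v^\top e\to\infty$ uniformly, and the ratio of the two integrands tends to zero uniformly. Hence $\eta_1/\eta_2\to0$. The logarithm of the integrand of $\eta_2$ is $-\frac12\{(\Sigma^{-1})_{ii}+v_i^2\}e_i^2+O(e_i)$. Therefore $\Psi$ has rate $\frac12\{(\Sigma^{-1})_{ii}+v_i^2\}$, and $v_i$ lies in a countable set.

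For $v_i<0$, replace $(v,N,F_1,F_2)$ by $(-v,-N,F_2^c,F_1^c)$, which leaves the spread unchanged. ∎

#### A.2. The Main Induction

**Proposition 1.** *Fix an ordering of $W$ and an open box $O\subseteq\Theta_G$. Let $\theta\mapsto\tilde\theta$ be an analytic map from $O$ to the recursive probit models on $W$ with this ordering. Suppose that $\tilde\theta$ and $\theta$ always give $X_W$ the same distribution. Then every initial segment $A$ of the ordering is regular, and the restriction $\tilde\theta_A$ equals $\theta^A$ throughout $O$.*

Theorem 2 follows from this. For each of the finitely many orderings, consider the pairs $(\theta,\tilde\theta)$ that give $X_W$ the same distribution. If $W$ is regular, restrict to the open set where $\tilde\theta\ne\theta^W$. By Lemma 1 and Proposition 1, these pairs project to a null subset of $\Theta_G$. Taking $W=V$ gives Theorem 1.

*Proof of Proposition 1.* A single node forms a regular set, and its reduced model is determined by its marginal distribution. Suppose the claim holds for a nonempty initial segment $A$. Let $k$ be the next node, and put $B=A\cup\{k\}$. Write $\theta^-$ for all coordinates of $\theta$ other than the thresholds of the nodes in $A$.

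For a vector $x$ of levels of $X_A$, substitute $x$ for $X_A$ in all the functions $m_j$ of the true model. Denote the resulting variables by $Z^x_j$ and $X^x_j$. This is the single-world construction of Richardson and Robins (2013).

Let $\xi\sim N(0,R_{AA})$ be the error vector of $\theta^A$. Then $\xi_j=T_j^x(Z_j^x)$ for $j\in A$. Here $T_j^x(z)=z-m_j(x)$ if $j$ is not masked, and $T_j^x=T_j$ if it is. In both cases $T_j^x$ is an increasing analytic bijection of $\mathbb R$ with analytic inverse. We have
$$\{X_A=x,\ X_k\le\ell\}=\{\xi\in Q_x,\ X_k^x\le\ell\},\qquad Q_x=\prod_{j\in A}\big(T_j^x(\gamma_{j,x_j-1}),\,T_j^x(\gamma_{j,x_j})\big].$$
The maps $T^x_j$ and the joint distribution of $(\xi,X_k^x)$ depend only on $\theta^-$.

For any box $Q$, the probability $P(\xi\in Q,\ X_k^x=\ell)$ is a finite sum of Gaussian box probabilities, taken over the levels of the nodes outside $A$. It is therefore positive and analytic in the finite endpoints of $Q$. Let $E_x(Q,v)$ be the spread defined by the events $F_\ell=\{X_k^x\le\ell\}$, $\ell=1,2$.

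In the competing model, write $\tilde\varepsilon_k=\tilde\sigma(v^\top\tilde\varepsilon_A+N)$, where $\tilde\sigma=(1+v^\top R_{AA}v)^{-1/2}$. Put $\tilde\delta=\tilde\gamma_{k2}-\tilde\gamma_{k1}$. Both $v$ and $\tilde\delta$ are analytic functions of $\theta\in O$. By induction, the competitor has $X_A=x$ exactly when $\tilde\varepsilon_A\in Q_x$. Given this event, $\tilde\gamma_{k\ell}-\tilde m_k(x)$ must be the quantile of $\tilde\varepsilon_k$ at level $P(X_k\le\ell\mid X_A=x)$. Subtracting the cases $\ell=1,2$ gives
$$\tilde\sigma\,E_x(Q_x,v)=\tilde\delta\qquad\text{for all }x.\tag{3}$$

**Step 1: $v$ and $\tilde\delta$ do not depend on the lowest thresholds.** Let $s=(\gamma_{j1})_{j\in A}$ and $t=(\gamma_{j2})_{j\in A}$, and fix all other coordinates of $\theta$. Let $\mathbf 3$ and $\mathbf 4$ be constant vectors of levels, and let $\mathbf 3_i$ be $\mathbf 3$ with its $i$th entry replaced by 1. Because $L_j\ge4$:

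- $Q_{\mathbf 4}$ depends on neither $s$ nor $t$;
- $Q_{\mathbf 3}$ is bounded and depends only on $t$;
- $Q_{\mathbf 3_i}$ depends on $s$ only through $s_i$, and all its sides except the $i$th are bounded.

By (3),
$$E_{\mathbf 3_i}(Q_{\mathbf 3_i},v)=E_{\mathbf 4}(Q_{\mathbf 4},v)=E_{\mathbf 3}(Q_{\mathbf 3},v).\tag{4}$$
Let $I$ be the set of $i\in A$ for which $\partial v_i/\partial s$ is not identically zero in $(s,t)$, and suppose $I\ne\emptyset$. Restrict $(s,t)$ to a smaller box on which $\partial v/\partial s$ has constant rank and its rows in $I$ never vanish. Fix $t$.

We claim that every vector in the kernel of $\partial v/\partial s$ has zero $i$th entry for each $i\in I$. If this fails for some $i$ at one $s$, it fails on an open set of $s$. By the constant rank theorem, each point of that set lies on a curve along which $v$ is constant and $s_i$ is not. By the first equality in (4), for this $v$ the spread $E_{\mathbf 3_i}(Q_{\mathbf 3_i},v)$ is constant on an interval of values of $s_i$. By analyticity it is constant for all $s_i\in\mathbb R$. Lemma 2 then confines $v_i$ to a countable set on an open set of $s$. This contradicts $\partial v_i/\partial s\ne0$.

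The rank is therefore at least $|I|$. So, as $s$ varies, $v_I$ covers an open subset of $\mathbb R^I$ while the other entries of $v$ stay fixed. The second equality in (4) involves $s$ only through $v$. By analyticity it holds for all $v_I\in\mathbb R^I$. Choose $i\in I$, divide by $v_i$, and let $v_i\to\infty$ with the other entries fixed. Since $(v^\top\xi+N)/v_i\to\xi_i$, we obtain
$$D_{\mathbf 3}(Q_{\mathbf 3})=D_{\mathbf 4}(Q_{\mathbf 4}),$$
where $D_x(Q)$ is defined like $E_x(Q,v)$, with $\xi_i$ in place of $v^\top\xi+N$.

This equation does not involve $v$, and it holds for an open set of $t$. By analyticity it holds whenever $t_j<\gamma_{j3}$ for all $j\in A$. Its right side is a positive constant. Its left side is at most the length of the $i$th side of $Q_{\mathbf 3}$, which tends to zero as $t_i\uparrow\gamma_{i3}$. This contradiction shows that $I=\emptyset$. Equation (3) with $x=\mathbf 4$ then shows that $\tilde\delta$ does not depend on $s$ either.

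**Step 2: two identities for the true model.** Fix $i\in A$ and put $\tilde r=\tilde R_{ik}$. Let $\mathbf 1$ be the vector of ones, and let $\mathbf 1^+$ be $\mathbf 1$ with its $i$th entry replaced by 2. For $x\in\{\mathbf 1,\mathbf 1^+\}$ and an interval $J$, consider the following statement.

> $(\ast)$ The quantiles of $\tilde r\xi_i+\sqrt{1-\tilde r^2}\,N$ given $\xi_i\in J$, at the levels $P(X_k^x\le\ell\mid\xi_i\in J)$, $\ell=1,2$, differ by $\tilde\delta$.

By Step 1, we can continue (3) analytically in $s_j$, $j\ne i$, with $v$ and $\tilde\delta$ fixed, and let these $s_j$ tend to infinity. This proves $(\ast)$ when $J$ is the $i$th side of $Q_x$. For $x=\mathbf 1$ we can continue in $s_i$ as well, so $(\ast)$ holds for all $J=(-\infty,\tau]$.

Define the *gap* of a distribution on the levels of $X_k$, with first two cumulative probabilities $(q_1,q_2)$, as $\Phi^{-1}(q_2)-\Phi^{-1}(q_1)$. Letting $\tau\to\infty$ shows that $\tilde\delta=\operatorname{gap}(X_k^{\mathbf 1})$, which depends only on $\theta^-$. Lemma 2 in dimension one shows that $\tilde r$ lies in a countable set that depends only on $\theta^-$. Being continuous, $\tilde r$ does not depend on the thresholds of $A$.

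We may thus vary $\gamma_{i1}$ and $\gamma_{i2}$ with $\tilde r$ and $\tilde\delta$ fixed. By analytic continuation, $(\ast)$ holds for $x=\mathbf 1^+$ and all bounded $J$. Letting $J$ grow to $\mathbb R$, or shrink to a point, gives
$$\operatorname{gap}(X_k^{\mathbf 1^+})=\operatorname{gap}(X_k^{\mathbf 1})=\tilde\delta,\qquad \operatorname{gap}\big(X_k^{\mathbf 1^+}\mid Z_i^{\mathbf 1^+}=z\big)=\frac{\tilde\delta}{\sqrt{1-\tilde r^2}}\quad(z\in\mathbb R).\tag{5}$$
In particular:

- **(I)** $\operatorname{gap}(X_k^{\mathbf 1^+})=\operatorname{gap}(X_k^{\mathbf 1})$;
- **(II)** $\operatorname{gap}(X_k^{\mathbf 1^+}\mid Z_i^{\mathbf 1^+}=z)$ is constant in $z$.

These two identities do not mention the competitor, and they are analytic in $\theta$. Since $\Theta_G$ is connected, they hold for *every* $\theta\in\Theta_G$ and every $i\in A$.

**Step 3: $B$ is regular.** We show that, for each $i\in A$, the graph $G$ contains none of the following. All nodes in these configurations other than $i$ and $k$ lie outside $B$.

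- (a) A directed path from $k$ to $i$.
- (b) Directed paths from a node $g\notin B$ to $i$ and to $k$, sharing only $g$.
- (c) An edge $g\leftrightarrow g'$ with disjoint directed paths from $g$ to $k$ and from $g'$ to $i$, at most one of which has length zero.
- (d) A directed path from $i$ to $k$ of length at least two.
- (e) Edges $h\to k$ and $i\to k$, with $h\notin B$.
- (f) Edges $h\to k$ and $i\leftrightarrow k$, with $h\notin B$.
- (g) Edges $h\to i$ and $i\leftrightarrow k$, with $h\notin B$.

In each case we find a $\theta\in\Theta_G$ that violates (I) or (II). Set to zero all coefficients and correlations on edges outside the configuration. Give its bidirected edge, if there is one, correlation $1/2$. Unless stated otherwise, give each of its directed edges the coefficient function $x\mapsto1\{x>1\}$. Put $U_j=1\{X_j>1\}$. Along a directed path the $U_j$ form a Markov chain, and each transition probability $\Phi(u-\gamma_{j1})$ is strictly increasing in the previous state $u$. We omit the superscript $\mathbf 1^+$ where it has no effect.

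The points $(q_1,q_2)$ with a given gap $d>0$ form the curve $\{(\Phi(c),\Phi(c+d)):c\in\mathbb R\}$. Its slope $e^{-cd-d^2/2}$ is strictly decreasing, so it contains no line segment.

*Cases (a)–(c).* Take $U=U_k$ in (a) and $U=U_g$ in (b). In (c), take $U=U_{g'}$ if $g'\ne i$, and $U=U_g$ otherwise. In every case:

- $X_k$ and $Z_i$ are independent given $U$;
- $P(X_k=1\mid U=u)$ differs between $u=0$ and $u=1$;
- $P(U=1\mid Z_i=z)$ is continuous and strictly increasing in $z$.

The last property holds by the monotone likelihood ratio of the normal distribution. When $g'=i$ in (c), it follows directly from the positive correlation. As $z$ varies, the first two cumulative probabilities of $X_k$ given $Z_i=z$ therefore fill a line segment. This contradicts (II).

*Case (d).* Let $g$ follow $i$ on the path, and let $\beta_{gi}(2)$ vary. The distribution of $X_k^{\mathbf 1}$ stays fixed. The distribution of $X_k^{\mathbf 1^+}$ is a mixture of two fixed distributions with a varying weight, and these two differ in their first probability. Again we obtain a line segment, contradicting (I).

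*Cases (e) and (f).* Take $\beta_{kh}(x)=b\,1\{x>1\}$ and let $b\to\infty$. Put $\lambda=P(X_h=1)\in(0,1)$. The cumulative probabilities in (I) for case (e), and in (II) for case (f), converge to $\lambda\Phi(c)$ and $\lambda\Phi(c+d)$, with $d>0$ fixed. Here $c=\gamma_{k1}-\beta_{ki}(2)$ in (e) and $c=(\gamma_{k1}-z/2)/\sqrt{3/4}$ in (f), so $c$ can be any real number. Hence
$$\Phi^{-1}(\lambda\Phi(c+d))-\Phi^{-1}(\lambda\Phi(c))$$
would be constant in $c$. But it is positive and tends to zero as $c\to\infty$.

*Case (g).* Take $\beta_{ih}(x)=b\,1\{x>1\}$. Then
$$P(X_k\le\ell\mid Z_i=z,\,U_h=u)=\Phi\!\left(\frac{\gamma_{k\ell}-(z-bu)/2}{\sqrt{3/4}}\right).$$
Let $b\to\infty$. At $z=0$, the conditional probability of $U_h=0$ tends to one, and the gap tends to $(\gamma_{k2}-\gamma_{k1})/\sqrt{3/4}>0$. At $z=b/2$, the conditional distribution of $U_h$ equals its marginal distribution. Both cumulative probabilities then tend to $P(U_h=1)$, so the gap tends to zero. This contradicts (II).

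We now deduce regularity. By (a), $k\notin C_A(i)$ for all $i\in A$. So $C_B(i)=C_A(i)$, and $k$ is not a parent of any node in this set. By (b), $C_B(k)$ and $C_B(i)$ are disjoint. If $k$ is masked in $B$, then (d), (e), and acyclicity show that no node of $C_B(k)$ has a parent in $B$. If $i$ or $k$ is masked in $B$, then (c), (f), and (g) show that no bidirected edge joins $C_B(i)$ and $C_B(k)$. Together with the regularity of $A$, this proves that $B$ is regular. It also shows that $\theta^B$ restricts to $\theta^A$ on $A$.

**Step 4: the parameters agree.** Let $\xi_k$, $m_k^B$, and $\gamma^B_{k\ell}$ be the error, mean function, and thresholds of $k$ in $\theta^B$. Then $(\xi,\xi_k)\sim N(0,R_{BB})$, and $X_k^x\le\ell$ exactly when $m^B_k(x)+\xi_k\le\gamma^B_{k\ell}$. Fix $i\in A$ and put $r=R_{ik}$. Now (5) gives
$$\tilde\delta=\gamma^B_{k2}-\gamma^B_{k1},\qquad \tilde r^2=r^2 .$$

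Suppose $\tilde r\ne r$ at some point of $O$. Then $\tilde r=-r\ne0$ on an open subset. In particular $i\leftrightarrow k$, so neither node is masked in $B$. Let $F$ be the distribution function of $\xi_k$ given $\xi_i\le0$, and let $F_-$ be that of $-\xi_k$ under the same condition. Statement $(\ast)$ with $x=\mathbf 1$ and $J=(-\infty,0]$ reads
$$F_-^{-1}(F(\gamma_{k2}))-F_-^{-1}(F(\gamma_{k1}))=\gamma_{k2}-\gamma_{k1}.$$
Varying $\gamma_{k2}$ and using analyticity, we find that $F_-^{-1}\circ F$ is a translation. So $F$ is symmetric about some point. However, its third cumulant is $r^3$ times that of $\xi_i$ given $\xi_i\le0$, which is nonzero. Hence $\tilde r=r$, and $\tilde R_{BB}=R_{BB}$.

Finally, $P(\xi\in Q_x,\ \xi_k\le c)$ is strictly increasing in $c$. Equality of the observed distributions therefore gives
$$\tilde\gamma_{k\ell}-\tilde m_k(x)=\gamma^B_{k\ell}-m_k^B(x)\qquad\text{for all }x\text{ and }1\le\ell<L_k .$$
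Setting $x=\mathbf 1$ identifies the thresholds, and then $\tilde m_k=m_k^B$. Thus $\tilde\theta_B=\theta^B$, which completes the induction. ∎

### B. Proof of Theorem 3

By duplicating states, we may assume that the competitor has exactly $M$ hidden states. Both parts use the principle that sufficiently many generic evaluations determine an identity in a finite-dimensional analytic family (compare Sontag, 2002). The joint distribution of $(X,Z_Y)$ does not depend on $\gamma$.

**Part (i).** For $1\le s\le S-2$, split the levels of $X$ into the groups $\{x\le s\}$, $\{s+1\}$, and $\{x>s+1\}$. Let $b_1,b_2,b_3$ be the maxima of $\beta$ over these groups. Since $\beta$ is not constant, we can fix an $s$ for which they are not all equal. Put $b=\max_j b_j$, and let $p_j(z)$ be the probability of group $j$ given $Z_Y=z$. Every pair of values of $(X,H)$ has positive probability, so
$$p_j(z)\asymp e^{-(b-b_j)z}\qquad(z\to\infty),\tag{6}$$
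where $\asymp$ means that the ratio is bounded away from zero and infinity.

Write a reverse model as $\tilde Z_Y=\tilde\lambda_H+\tilde\varepsilon_1$ and $\tilde Z_X=\tilde\beta(Y)+\tilde\mu_H+\tilde\varepsilon_2$, normalized by $\tilde\lambda_1=\tilde\mu_1=0$. Let $\tilde\delta>0$ be the distance between thresholds $s$ and $s+1$ of $X$. Let $u$ collect $\tilde\lambda$, $\tilde\mu$, $\tilde\delta$, and the distribution of $H$. It has $3M-2$ free coordinates.

For $z<z'$, let $J$ be the interval whose endpoints have the same quantile levels for $\tilde Z_Y$ as $z$ and $z'$ have for $Z_Y$. Let $\Lambda$ be the distribution function of $\tilde\mu_H+\tilde\varepsilon_2$ given $\tilde Z_Y\in J$. Define the analytic function
$$e(z,z',u)=\Lambda^{-1}\big(P(X\le s+1\mid z<Z_Y\le z')\big)-\Lambda^{-1}\big(P(X\le s\mid z<Z_Y\le z')\big)-\tilde\delta .$$
An equivalent reverse model satisfies $e(\gamma_{\ell-1},\gamma_\ell,u)=0$ for $2\le\ell\le L-1$.

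We claim that $e(\cdot,\cdot,u)$ is never identically zero. If it were, letting $z'\downarrow z$ would give a number $c=c(z)$ with
$$p_1(z)=\Lambda_z(c),\qquad p_1(z)+p_2(z)=\Lambda_z(c+\tilde\delta),$$
where $\Lambda_z$ is a mixture of the functions $\Phi(\cdot-\tilde\mu_h)$. By (6), some $p_j(z)$ tends to zero as $z\to\infty$, so $c(z)$ is unbounded.

Suppose $c\to-\infty$ along a sequence $z\to\infty$. Uniformly in the mixture weights,
$$p_2/p_1\to\infty,\qquad \log p_1\sim\log p_2\sim-c^2/2 .$$
By (6), the first relation forces $b_2>b_1$, whereas the second forces $b_2=b_1$. If $c\to+\infty$, the same argument applies with $p_3$ in place of $p_1$. This proves the claim.

For each $u$, the zero set of $e(\cdot,\cdot,u)$ is thus a countable union of points and curves. Put $d=3M-1$. Since $2d\le L-1$, we can use the $d$ disjoint pairs $(\gamma_1,\gamma_2),\dots,(\gamma_{2d-1},\gamma_{2d})$. If their $d$ equations had a solution $u$ for a non-null set of thresholds, Lemma 1 would give an analytic solution $u(\gamma_1,\dots,\gamma_{2d})$ on an open set. Where this map has constant rank, its level sets are manifolds of dimension at least $2d-(3M-2)=d+1$. But each level set lies in a product of $d$ of the zero sets above, and that product has dimension at most $d$. This is a contradiction.

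**Part (ii).** The distribution function of $Z_Y$ given $X=s$ is
$$F_s(z)=\sum_h\pi_{sh}\,\Phi(z-\beta(s)-\mu_h),\qquad\pi_{sh}=P(H=h\mid X=s)>0 .$$
Define $\tilde F_s$ likewise for the competitor, and put $g_s=\tilde F_s^{-1}\circ F_s$. Equivalence gives $g_s(\gamma_\ell)=\tilde\gamma_\ell$ for all $s$ and $\ell$.

With the normalization $\tilde\mu_1=0$, the function $g_s-g_1$ depends analytically on $u=(\tilde\pi_{1\cdot},\tilde\pi_{s\cdot},\tilde\mu,\tilde\beta(s))$, which has $3M-2$ free coordinates. Consider the open set of $u$ for which $g_s-g_1\not\equiv0$. Suppose that, for a non-null set of $\gamma$, some such $u$ makes this function vanish at all of $\gamma_1,\dots,\gamma_{L-1}$. Since $L-1>3M-2$, Lemma 1 and the constant rank theorem give a curve of threshold vectors sharing one such $u$. Some $\gamma_\ell$ varies along the curve, so $g_s-g_1$ vanishes on an interval, and hence identically. This is a contradiction. So, for almost all $\gamma$, every equivalent competitor has $g_1=\dots=g_S=:g$.

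Shift the hidden effects and the thresholds in both models so that $\max_h\mu_h=\max_h\tilde\mu_h=0$. As $q\uparrow1$, we have $F_s^{-1}(q)=\Phi^{-1}(q)+\beta(s)+o(1)$, and similarly for $\tilde F_s$. Thus
$$w(z):=g(z)-z\to\tilde\beta(s)-\beta(s)\qquad(z\to\infty)$$
for every $s$. Taking $s=1$ shows that $w\to0$, and therefore $\tilde\beta=\beta$. If $\beta$ is constant, both models have $P(Y\mid do(X))=P(Y)$, and we are done.

Let $\beta$ be nonconstant, and suppose $w\not\equiv0$. Then $F_s\ne\tilde F_s$ for every $s$. With $x=z-\beta(s)$ and $\bar\Phi=1-\Phi$, write
$$F_s(z)-\tilde F_s(z)=\sum_\nu d_{s\nu}\,\bar\Phi(x-\nu),$$
a finite sum over distinct $\nu\le0$. Let $\nu_s$ be the largest $\nu$ with $d_{s\nu}\ne0$. We claim that, for some $C_s\ne0$,
$$w(z)=\frac{C_s\,e^{\nu_sz}}{z-\beta(s)-\nu_s}\,\big(1+O(z^{-2})\big)\qquad(z\to\infty).\tag{7}$$

Let $\pi$ and $\tilde\pi$ be the total weights that $F_s$ and $\tilde F_s$ give to hidden effect zero. We use the equation $\tilde F_s(z+w)=F_s(z)$ and the expansion $\bar\Phi(x)=\phi(x)x^{-1}(1+O(x^{-2}))$.

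- If $\nu_s=0$, then $\pi\ne\tilde\pi$, and $\tilde\pi\bar\Phi(x+w)/\{\pi\bar\Phi(x)\}$ tends to one exponentially fast. Up to an exponentially small error, $\log(\tilde\pi/\pi)=\int_x^{x+w}\phi/\bar\Phi=w\,(x+w/2+O(1/x))$. This gives first $w=O(1/x)$, and then (7).
- If $\nu_s<0$, the mean value theorem gives $w=(F_s(z)-\tilde F_s(z))/\tilde f_s(\zeta)$, where $\tilde f_s$ is the density of $\tilde F_s$ and $|\zeta-z|\le|w|$. As $\tilde f_s(\zeta)=\phi(x)e^{o(z)}$, the function $w$ is exponentially small. Consequently $\tilde f_s(\zeta)=\tilde\pi\phi(x)$ up to an exponentially small relative error, and (7) follows.

The left side of (7) does not depend on $s$. Comparing two values of $s$ shows successively that $\nu_s$, $C_s$, and $\beta(s)$ do not depend on $s$. This contradicts the assumption on $\beta$. Hence $w\equiv0$, so $\tilde F_s=F_s$ for all $s$ and $\tilde\gamma=\gamma$. The formula
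$$P(Y\le\ell\mid do(X=s))=\sum_{s'}P(X=s')\,F_{s'}\big(\gamma_\ell-\beta(s)+\beta(s')\big)$$
now gives the same answer in both models. ∎

### C. Proof of Theorem 4

Let $P_{G'}(\theta')$ be the vector of cell probabilities. Let $\partial(G')$ be the set of limits of $P_{G'}(\theta'_m)$ along sequences that eventually leave every compact subset of $\Theta_{G'}$. We first show that $\dim\partial(G')<K(G')$, using two published results.

- There is an o-minimal expansion of the real field with the following closure property (Speissegger, 1999). If $U$ is a definable connected open set, and a $C^1$ function $f$ on $U$ satisfies $\partial f/\partial x_i=F_i(x,f(x))$ for definable $C^1$ functions $F_i$, then $f$ is definable.
- In an o-minimal structure, the frontier of a nonempty definable set has smaller dimension than the set. Definable maps do not increase dimension, and definable injections preserve it (van den Dries, 1998, Chapter 4).

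The exponential function is definable in this structure. The partial derivatives of a multivariate normal distribution function, with respect to its arguments and correlations, are built from algebraic functions, exponentials, and normal distribution functions of lower dimension (Plackett, 1954). By induction on the dimension, $P_{G'}$ is definable.

Map $\Theta_{G'}$ to a bounded set by $\theta'\mapsto\theta'/(1+\|\theta'\|)$. Then $\partial(G')$ is the projection of the frontier of the graph of $P_{G'}$. Hence $\dim\partial(G')<K(G')$.

By Theorem 1, $P_G$ is injective outside a definable null set. So, for each $G'$ with $K(G')\le K(G)$, the set $\{\theta:P_G(\theta)\in\partial(G')\}$ is null. Fix $\theta$ outside these finitely many null sets, such that Theorem 1 applies and every edge of $G$ has a nonzero parameter. Let $\hat P$ be the empirical distribution. The maximal log-likelihood of the saturated multinomial model exceeds $\ell_n(\theta)$ by $O_P(1)$.

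If $K(G')>K(G)$, it follows that
$$\mathrm{BIC}(G')-\mathrm{BIC}(G)\ge\log n-O_P(1).$$

If $K(G')\le K(G)$ and $G'\ne G$, then $G'$ lacks some edge of $G$. By Theorem 1, $P_G(\theta)$ is not in the image of $P_{G'}$. It is not in $\partial(G')$ either, so it lies at positive distance from that image. By Pinsker's inequality, there is a $c>0$ such that $\mathrm{BIC}(G')-\mathrm{BIC}(G)\ge cn$ with probability tending to one. This proves the first assertion.

Finally, let $\hat\theta\in\Theta_G$ have log-likelihood within $o(n)$ of the supremum. Then
$$\mathrm{KL}\big(\hat P\,\|\,P_G(\hat\theta)\big)\le\mathrm{KL}\big(\hat P\,\|\,P_G(\theta)\big)+o(1),$$
so $P_G(\hat\theta)\to P_G(\theta)$ in probability. The limit is not in $\partial(G)$, and $\theta$ is its only preimage. Therefore $\hat\theta\to\theta$ in probability. ∎
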